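\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\trdeg}{tr.deg}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\scl}{\mathrm{sc}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\title[Chevalley groups of polynomial rings]{Chevalley groups of polynomial rings over two-dimensional regular rings and Pr\"ufer domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a Chevalley--Demazure group scheme of isotropic rank $\ge 2$. Let $R$ be either a regular ring of
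dimension $\le 2$, with arbitrary ramification and residue fields, or a Pr\"ufer domain. We show that
$G(A[x_1,\ldots,x_n])=G(A)E(A[x_1,\ldots,x_n])$ for $A=R$ and, more generally, for every filtered direct limit $A$ of
smooth $R$-algebras. The main step is a localization theorem for the functor $G/E$, which we derive from the simple
connectedness of Bruhat--Tits buildings.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of A. Suslin~\cite{Sus} says that a regular ring $R$ of finite dimension satisfies
$$
\SL_N(R[x_1,\ldots,x_n])=\SL_N(R)E_N(R[x_1,\ldots,x_n])
$$
as soon as $N\ge\max(3,\dim R+2)$. There are similar stable range results for symplectic and even orthogonal
groups when $2\in R^\times$~\cite{Kop,SuKo}. F. Grunewald, J. Mennicke and L. Vaserstein~\cite{GMV} treated
$\Sp_{2N}$, $N\ge 2$, over locally principal ideal rings.

Now let $G$ be any Chevalley--Demazure group scheme, i.e. a split reductive group scheme over $\ZZ$, with a fixed
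pinning. For a commutative ring $A$, let $E(A)\le G(A)$ be the subgroup generated by the root elements
$x_\alpha(c)$, $c\in A$. The group $G$ has \emph{isotropic rank $\ge 2$} if its root system has no components of
type $A_1$. The $K_1$-analogue of the Bass--Quillen conjecture asks whether such a group satisfies
\begin{equation}\label{eq:main}
G(A[x_1,\ldots,x_n])=G(A)E(A[x_1,\ldots,x_n])\quad\text{for all } n\ge 1
\end{equation}
for every regular ring $A$. The condition on the rank is needed already for $A=\ZZ$~\cite{Cohn}.

For regular rings containing a field, \eqref{eq:main} was obtained in increasing generality by T. Vorst~\cite{Vo},
E. Abe~\cite{Abe} and A. Stavrova~\cite{St-poly,St-k1}. In mixed characteristic, Stavrova proved it for Dedekind
domains and, if $G$ is simply connected, for locally principal ideal rings~\cite[Theorem 1.1, Corollary 1.4]{St-ded}.
She also proved it for Noetherian rings that are geometrically regular over a Dedekind domain with perfect residue
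fields, see~\cite[Theorem 1.5]{St-ded} and~\cite[Theorem 2.6]{St-lau}. As far as we know, these are the strongest
earlier results valid for all $G$. They do not apply to a general ramified regular local ring of dimension $2$,
and over such a ring $\SL_3$ is also outside Suslin's range. We prove the following theorem.

\begin{thm}\label{thm:main}
Let $R$ be a regular ring of Krull dimension $\le 2$, or a Pr\"ufer domain. Let $A$ be a filtered direct limit of
smooth $R$-algebras, for example $A=R$. Then
$$
G(A[x_1,\ldots,x_n])=G(A)E(A[x_1,\ldots,x_n])
$$
for every Chevalley--Demazure group scheme $G$ of isotropic rank $\ge 2$ and every $n\ge 1$.
\end{thm}

\begin{cor}\label{cor:reg}
Let $G$ be as in Theorem~\ref{thm:main}. Then~\eqref{eq:main} holds for every Noetherian ring $A$ that is
geometrically regular over a regular ring of dimension $\le 2$. If, in addition, $A$ is local and $G$ is simply
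connected, then $G(A[x_1,\ldots,x_n])=E(A[x_1,\ldots,x_n])$.
\end{cor}
\begin{proof}
Theorem~\ref{thm:main} applies by Popescu's theorem~\cite[Theorem 1.1]{Swan}. For the second claim, recall that
$G(A)=E(A)$ if $A$ is local and $G$ is simply connected.
\end{proof}

In particular, the assumption on residue fields in~\cite{St-ded,St-lau} can be dropped. A basic new example is
$A=\ZZ_p[[u,v]]/(uv-p)$. This ring is not geometrically regular over any Dedekind domain, because $p$ has two
non-associated prime factors in it.

Recall that a commutative ring is \emph{arithmetical} if the ideals of each of its maximal localizations form a chain.
Locally principal ideal rings are arithmetical, so the next statement contains~\cite[Theorem 1.1]{St-ded}. The case
of $\SL_N$ over a polynomial ring in one variable over a valuation ring is due to J. Liu and D. Li~\cite{LL}.

\begin{cor}\label{cor:arith}
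If $G$ is simply connected of isotropic rank $\ge 2$, then~\eqref{eq:main} holds for every arithmetical ring $A$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:lgp} below we may assume that $A$ is local. Then the quotient of $A$ by its nilradical is a
valuation ring. By Theorem~\ref{thm:main}, any $g\in G(A[x_1,\ldots,x_n])$ with $g(0)=1$ is the product of an
elementary element and an element congruent to $1$ modulo a nil ideal. The latter lies in the big cell of $G$, and
all points of the big cell are elementary because $G$ is simply connected.
\end{proof}

We neither prove nor disprove~\eqref{eq:main} for arbitrary ramified regular rings of dimension $\ge 3$. For these
rings Theorem~\ref{thm:main} shows that a failure can only occur in codimension $\ge 3$.

\begin{cor}\label{cor:codim}
Let $G$ be as in Theorem~\ref{thm:main}, let $A$ be any regular ring, and let $g\in G(A[x_1,\ldots,x_n])$ satisfy
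$g(0)=1$. There is an ideal $I\subseteq A$, not contained in any prime of height $\le 2$, such that
$g\in E(A_s[x_1,\ldots,x_n])$ for all $s\in I$.
\end{cor}
\begin{proof}
The primes $q$ with $g\in E(A_q[x_1,\ldots,x_n])$ form an open set, which contains all primes of height $\le 2$ by
Theorem~\ref{thm:main}. Let $I$ define its complement, and apply Lemma~\ref{lem:lgp} to $A_s$.
\end{proof}

The counterpart of Theorem~\ref{thm:main} for projective modules goes back to M. P. Murthy~\cite{Mur} in dimension
$2$, and to Y. Lequain and A. Simis~\cite{LS} for Pr\"ufer domains. For $G$-torsors, see~\cite{St-bq} and~\cite{GuLi}
respectively. As in~\cite{St-bq}, we work with the localization $R(x)$ of $R[x]$ at the monic polynomials, and invert
a regular parameter $u$ of $R$. The new point is that an element of $G(R(x))$ which becomes elementary over
$R(x)_u$ is already elementary. This is a case of the localization Theorem~\ref{thm:loc}, proved in
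\S~\ref{sec:loc}.

The proof of that theorem follows J. Tits' method of presenting a group by means of its action on a simply connected
poset~\cite{Tits}. Related arguments are used by E. Abe and J. Morita~\cite{AM} for localizations of Dedekind domains,
and by T. Marquis and B. M\"uhlherr~\cite{MM} for Kac--Moody groups over valuation rings. The passage to several
variables in \S~\ref{sec:base} is the induction of~\cite{LS}. The passage to smooth algebras in \S~\ref{sec:smooth}
adapts the method of H. Lindel~\cite{L} and Vorst~\cite{Vo}.

\section{A localization theorem}\label{sec:loc}

All rings are commutative with $1$. In this section $G=G(\Phi,-)$ is the simply connected Chevalley--Demazure group
scheme with a reduced root system $\Phi$, and components of rank $1$ are allowed. We write $E(\Phi,-)$ for its
elementary subgroup and $B(\Phi,-)$ for its standard Borel subgroup.

For a ring $C$, let $\Gamma(\Phi,C)$ be the group with generators $x_\alpha(c)$, $\alpha\in\Phi$, $c\in C$, and the
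following relations, where $c,d\in C$ and $\eps,\eta\in C^\times$:
\begin{align}
&x_\alpha(c)x_\alpha(d)=x_\alpha(c+d),\tag{R1}\\
&[x_\alpha(c),x_\beta(d)]=\prod_{k,l\ge 1}x_{k\alpha+l\beta}(N_{\alpha\beta kl}\,c^kd^l)\qquad(\beta\neq\pm\alpha),\tag{R2}\\
&w_\alpha(\eps)x_\alpha(c)w_\alpha(\eps)^{-1}=x_{-\alpha}(-\eps^{-2}c),\tag{R3}\\
&h_\alpha(\eps)h_\alpha(\eta)=h_\alpha(\eps\eta).\tag{R4}
\end{align}
Here $w_\alpha(\eps)=x_\alpha(\eps)x_{-\alpha}(-\eps^{-1})x_\alpha(\eps)$, $h_\alpha(\eps)=w_\alpha(\eps)w_\alpha(1)^{-1}$,
and (R2) is the Chevalley commutator formula. Thus $\Gamma(\Phi,C)$ is the Steinberg group modulo the Steinberg
symbols. It is the direct product of the corresponding groups for the components of $\Phi$. The relations
imply~\cite[\S~3]{Ste71} that for all $\alpha,\beta\in\Phi$
\begin{equation}\label{eq:conj}
\begin{aligned}
h_\alpha(\eps)x_\beta(c)h_\alpha(\eps)^{-1}&=x_\beta(\eps^{\langle\beta,\alpha^\vee\rangle}c),\\
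w_\alpha(\eps)x_\beta(c)w_\alpha(\eps)^{-1}&=x_{s_\alpha\beta}(\pm\eps^{-\langle\beta,\alpha^\vee\rangle}c).
\end{aligned}
\end{equation}
Recall also that $N_{\alpha\beta k1}=\pm 1$ if $\alpha-\beta\notin\Phi$ and $k\alpha+\beta\in\Phi$.

We say that $C$ has \emph{property} (S) if the natural map $\Gamma(\Phi,C)\to E(\Phi,C)$ is an isomorphism for every
$\Phi$; in other words, if all groups $K_2(\Phi,C)$ are generated by symbols. Every local ring has property (S)
by~\cite[Theorem 2.13]{Ste73}; for $\Phi=A_1$ see also~\cite[Theorem 4.1]{Cohn}. Hence $\Gamma(\Phi,C)=G(\Phi,C)$ for
local $C$.

\begin{thm}\label{thm:loc}
Let $A$ be a domain, and let $0\neq u\in A$ be such that $\bigcap_n u^nA=0$ and $D=A/uA$ is a domain with fraction
field $\kappa$. Assume that
\begin{itemize}
\item[(a)] $E_2(D)$ acts transitively on $\PP^1(\kappa)$;
\item[(b)] $D$ has property {\rm (S)};
\item[(c)] the map $A^\times\to D^\times$ is surjective.
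\end{itemize}
Let $\Phi$ be irreducible. If $\Phi=A_1$, assume in addition that $A$ is local. Then
$$
G(A_u)=E(A_u)G(A),\qquad G(A)\cap E(A_u)=E(A),
$$
and the kernel of $\Gamma(\Phi,A_u)\to G(A_u)$ is contained in the image of $\Gamma(\Phi,A)$.
\end{thm}

We keep these assumptions until the theorem is proved, and first set up some notation.

An \emph{affine root} is an affine function $b=\beta+n$, where $\beta\in\Phi$ and $n\in\ZZ$, on the real span of the
coroots; $\beta$ is its \emph{gradient}. Let $\Pi$ be a base of $\Phi$ with highest root $\tilde\alpha$, and set
$\tilde\Pi=\Pi\cup\{1-\tilde\alpha\}$. We write $b>0$ if $b$ is a sum of elements of $\tilde\Pi$. For any $b$, exactly
one of $b>0$ and $-b>0$ holds. For each $J\subsetneq\tilde\Pi$ fix a point $p_J$ at which the elements of $J$
vanish and the other elements of $\tilde\Pi$ are positive. Set
$$
\Phi_J=\{b: b(p_J)=0\},\qquad \Sigma_J=\{b: b(p_J)>0\}=\{b>0\}\setminus\Phi_J.
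$$
Taking gradients identifies $\Phi_J$ with the root system $\Psi_J=\{\beta\in\Phi:\beta(p_J)\in\ZZ\}$, and $J$ with a
base of $\Psi_J$. Since $\Psi_J=\Phi\cap\ZZ\Psi_J$, the structure constants of $\Phi$ restrict to structure constants
of $\Psi_J$.

Set $\Gamma=\Gamma(\Phi,A_u)$. For $b=\beta+n$ and $r\in A$, put $x_b(r)=x_\beta(u^nr)\in\Gamma$ and $X_b=x_b(A)$.
Note that $X_{b+1}\subseteq X_b$. Define the following subgroups of $\Gamma$:
\begin{gather*}
T=\langle h_\alpha(\eps):\alpha\in\Phi,\ \eps\in A^\times\rangle,\qquad
H=\langle T,\ X_b: b>0\rangle,\\
\Gamma_J=\langle H,\ X_{-a}: a\in J\rangle.
\end{gather*}
By~\eqref{eq:conj}, $T$ normalizes every $X_b$, and for $a=\alpha+m$ the element
$w_\alpha(u^m)=x_a(1)x_{-a}(-1)x_a(1)$ conjugates $X_b$ onto $X_{s_ab}$. Consequently, $X_b\subseteq\Gamma_J$ for all
$b\in\Phi_J$. In particular, $\Gamma_\Pi$ is the image of $\Gamma(\Phi,A)$. Every affine root is conjugate to an
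element of $\tilde\Pi$ under the affine Weyl group, so the subgroups $\Gamma_{\{a\}}$, $a\in\tilde\Pi$, generate $\Gamma$.

For $b=\beta+n$ and $\eps\in A^\times$ we have $x_b(\eps)x_{-b}(-\eps^{-1})x_b(\eps)=w_\beta(\eps u^n)$, and
$w_\beta(\eps u^n)w_\beta(u^n)^{-1}=h_\beta(\eps)$ by (R4). It follows that the elements $x_b(r)$, $b\in\Phi_J$,
satisfy (R1)--(R4). We obtain a homomorphism
$$
\theta_J:\Gamma(\Psi_J,A)\to\Gamma_J,\qquad x_\beta(r)\mapsto x_b(r),\quad h_\beta(\eps)\mapsto h_\beta(\eps),
$$
where $b$ is the element of $\Phi_J$ with gradient $\beta$.

The next lemma is where the rank of $\Phi$ matters. It is an affine variant of the generation results for relative
elementary subgroups due to W. van der Kallen~\cite{vdK} and A. Stepanov~\cite{Step}.

\begin{lem}\label{lem:radical}
For every $J\subsetneq\tilde\Pi$ there is a normal subgroup $M_J$ of $\Gamma_J$ such that
$X_b\subseteq M_J\subseteq H$ for all $b\in\Sigma_J$.
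\end{lem}
\begin{proof}
For $J=\varnothing$ take $M_J=H$. Assume that $\Phi=A_1$ and $J=\{a\}$. Then $A$ is local, and $\theta_J$ is a
surjection from $\SL_2(A)$ onto $\Gamma_J$. Let $M_J$ be the image of the principal congruence subgroup of level $uA$.
It is normal and contains $X_{\pm a+n}$ for $n\ge 1$. The Gauss decomposition in $\SL_2(A)$ shows that
$M_J\subseteq X_{-a+1}TX_{a+1}\subseteq H$.

Now let $\Phi$ have rank $\ge 2$. Let $M_J$ be the normal closure in $H$ of the subgroups $X_b$, $b\in\Sigma_J$. Fix
$a\in J$ with gradient $\alpha$. We have to show that $X_{-a}$ normalizes $M_J$.

Put $p=p_{\{a\}}$. The only affine roots that vanish at $p$ are $\pm a$. Let $\Lambda$ be the set of affine roots $b$
with gradient $\neq\pm\alpha$ and $b(p)>0$. The positive affine roots outside $\Lambda$ are $a$ and $\pm a+n$, $n\ge 1$. Set
$$
Q=\langle X_b: b\in\Lambda\rangle,\qquad Y=\langle X_b: b\in\Lambda\cap\Sigma_J\rangle,
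$$
and let $N$ be the normal closure of $Y$ in $Q$. Since $a(p)=a(p_J)=0$, an affine root $kb\pm la$ with $k,l\ge 1$ lies
in $\Lambda$ if $b$ does, and in $\Lambda\cap\Sigma_J$ if $b$ does. So by (R2) the groups $X_a$ and $X_{-a}$ normalize
$Q$ and $Y$, and therefore $N$. Clearly $T$ normalizes $N$ as well.

We claim that $X_c\subseteq N$ for $c=a+1$ and for $c=-a+1$. Let $\gamma=\pm\alpha$ be the gradient of $c$; note that
$c(p)=c(p_J)=1$. First we find $b,b'\in\Lambda$ with linearly independent gradients $\beta,\beta'$ such that
\begin{equation}\label{eq:dec}
\beta-\beta'\notin\Phi\quad\text{and}\quad c=ib+b'\ \text{ for some } i\in\{1,2\}.
\end{equation}
Choose a plane through $\gamma$ that meets $\Phi$ in a root system of type $A_2$, $B_2$ or $G_2$.

Suppose that $\gamma$ is not a long root of $B_2$. Then $\gamma=\beta+\beta'$ with $\beta-\beta'\notin\Phi$: a long root
of $G_2$ is a sum of two long roots, and in the other cases $\gamma$ is the sum of the two elements of a suitable base.
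Since $\beta(p)\notin\ZZ$, there is $b$ with gradient $\beta$ and $0<b(p)<1$. Then $b$ and $b'=c-b$
satisfy~\eqref{eq:dec} with $i=1$.

Suppose that $\gamma$ is a long root of $B_2$. Then it is a sum of two orthogonal short roots. As before, they are the
gradients of some $b_1,b_2\in\Lambda$ with $c=b_1+b_2$. The affine root $b_2-b_1$ has gradient $\neq\pm\alpha$, so it
does not vanish at $p$. After renumbering we may assume that it is positive at $p$. Then $b=b_1$ and $b'=b_2-b_1$
satisfy~\eqref{eq:dec} with $i=2$.

The values $b(p_J)$ and $b'(p_J)$ are non-negative and $c(p_J)=1$, so at least one of $b,b'$ lies in $\Sigma_J$. Hence for
any $r\in A$
$$
\prod_{k,l\ge 1}x_{kb+lb'}(N_{\beta\beta' kl}\,r^l)=[x_b(1),x_{b'}(r)]\in N.
$$
The factor with $(k,l)=(i,1)$ is $x_c(\pm r)$. For every other factor the gradient $k\beta+l\beta'$ differs from
$\pm\gamma$, so $kb+lb'\in\Lambda\cap\Sigma_J$ and the factor lies in $Y$. Therefore $x_c(\pm r)\in N$, as claimed.

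By the claim, $N$ contains $X_b$ for all $b\in\Sigma_J$. It is normalized by $T$, $Q$, $X_a$ and $X_{\pm a+1}$, which
generate $H$. Since also $N\subseteq M_J$, we conclude that $M_J=N$. This group is normalized by $X_{-a}$.
\end{proof}

Let $F$ be the fraction field of $A$, and let $\OO=A_{uA}$. Since $\bigcap_n u^nA=0$, the ring $\OO$ is a discrete
valuation ring with uniformizer $u$ and residue field $\kappa$, and $A_u\cap\OO=A$. The pair $(\OO,u)$ also satisfies
the assumptions of Theorem~\ref{thm:loc}. For this pair the group $\Gamma$ is $G(F)$, the group $H$ is the standard
Iwahori subgroup $\mathcal I$, i.e. the preimage of $B(\Phi,\kappa)$ in $G(\OO)$, and the groups $\Gamma_J$ are the
standard parahoric subgroups, which we denote by $P_J$. In particular, $P_\varnothing=\mathcal I$ and $P_\Pi=G(\OO)$.
The natural homomorphism $\varphi:\Gamma\to G(F)$ has image $E(A_u)$ and maps $\Gamma_J$ into $P_J$.

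\begin{lem}\label{lem:residue}
For every $J\subsetneq\tilde\Pi$ the map $\Gamma_J/H\to P_J/\mathcal I$ induced by $\varphi$ is bijective.
\end{lem}
\begin{proof}
We may assume that $J\neq\varnothing$. Write $\Psi=\Psi_J$. For $b\in\Phi_J$ we have
$x_b(uA)=X_{b+1}\subseteq M_J$, so the class of $x_b(r)$ in $\Gamma_J/M_J$ depends only on $r$ modulo $u$. By (c), each
defining relation of $\Gamma(\Psi,D)$ is the reduction of a defining relation of $\Gamma(\Psi,A)$. Hence, using (b),
we see that $\theta_J$ induces a homomorphism
$$
E(\Psi,D)=\Gamma(\Psi,D)\to\Gamma_J/M_J.
$$
As $M_J\subseteq H$, this gives an action of $E(\Psi,D)$ on $\Gamma_J/H$. The action is transitive: $T$ normalizes the
image of $\theta_J$, and so $\Gamma_J=\mathrm{im}(\theta_J)\,T M_J$. The group $B(\Psi,D)$ is generated by the positive
root elements and the elements $h_\beta(\eps)$, so it lies in $E(\Psi,D)$ and fixes the coset $H$.

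Applied to $(\OO,u)$, the same argument gives a transitive action of $G(\Psi,\kappa)$ on $P_J/\mathcal I$. The stabilizer
of the coset $\mathcal I$ contains $B(\Psi,\kappa)$, so it is a standard parabolic subgroup. It equals $B(\Psi,\kappa)$,
because $x_{-a}(1)\notin\mathcal I$ for $a\in J$. The two actions are compatible on root elements. Thus we have maps
$$
E(\Psi,D)/B(\Psi,D)\twoheadrightarrow\Gamma_J/H\to P_J/\mathcal I\cong G(\Psi,\kappa)/B(\Psi,\kappa)
$$
whose composition is induced by the inclusion $D\subseteq\kappa$. It suffices to show that this composition is bijective.

It is injective since $G(\Psi,D)\cap B(\Psi,\kappa)=B(\Psi,D)$. Let $P$ be the standard parabolic subgroup of
$G(\Psi,\kappa)$ corresponding to a single simple root. Then $P/B(\Psi,\kappa)=\PP^1(\kappa)$, and (a) gives
$P\subseteq E(\Psi,D)B(\Psi,\kappa)$. Hence the set $E(\Psi,D)B(\Psi,\kappa)$ is stable under right multiplication by
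each such $P$. These subgroups generate $G(\Psi,\kappa)$, which proves surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Consider the sets
$$
\mathcal X=\coprod_{J\subsetneq\tilde\Pi}\Gamma/\Gamma_J,\qquad \mathcal Y=\coprod_{J\subsetneq\tilde\Pi}G(F)/P_J.
$$
We order each of them as follows: a coset of type $J'$ is $\le$ a coset of type $J$ if $J'\subseteq J$ and the first coset
is contained in the second. The order complex $|\mathcal Y|$ is the barycentric subdivision of the affine building of $G(F)$,
see~\cite{IM} and~\cite[\S~6.5]{BT}. Hence it is contractible~\cite[Theorem 11.16]{AB}. The complex $|\mathcal X|$ is
connected. Indeed, every vertex is equal or adjacent to one of type $\varnothing$, and the stabilizer in $\Gamma$ of the
connected component of the vertex $H$ contains the generating subgroups $\Gamma_{\{a\}}$.

The homomorphism $\varphi$ induces a map $f:\mathcal X\to\mathcal Y$ preserving types and order. Let $\xi\in\mathcal X$ have
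type $J$. The map $\mathcal X_{\ge\xi}\to\mathcal Y_{\ge f(\xi)}$ is bijective, since both sets have exactly one element
of each type containing $J$. The map $\mathcal X_{\le\xi}\to\mathcal Y_{\le f(\xi)}$ is, up to translation, the disjoint
union of the maps $\Gamma_J/\Gamma_{J'}\to P_J/P_{J'}$ for $J'\subseteq J$. These maps are surjective by
Lemma~\ref{lem:residue}. They are injective by the same lemma: if $\gamma\in\Gamma_J$ and
$\varphi(\gamma)\in P_{J'}=\varphi(\Gamma_{J'})\mathcal I$, then
$$
\gamma\in\Gamma_{J'}\bigl(\Gamma_J\cap\varphi^{-1}(\mathcal I)\bigr)=\Gamma_{J'}H=\Gamma_{J'}.
$$
It follows that every chain through $f(\xi)$ lifts uniquely to a chain through $\xi$. Thus
$|\mathcal X|\to|\mathcal Y|$ is a covering. Its source is connected and its target is simply connected, so $f$ is bijective.

In particular, $\Gamma/\Gamma_\Pi\to G(F)/G(\OO)$ is bijective, that is,
$$
G(F)=E(A_u)G(\OO)\quad\text{and}\quad\varphi^{-1}(G(\OO))=\Gamma_\Pi.
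$$
All three claims follow, since $G(A_u)\cap G(\OO)=G(A)$ and $\Gamma_\Pi$ is the image of $\Gamma(\Phi,A)$.
\end{proof}

\section{Regular rings of dimension two and valuation rings}\label{sec:base}

We abbreviate $x_1,\ldots,x_n$ to $\xx$. A ring $A$ satisfies~\eqref{eq:main} if and only if, for all $n$, every
$g\in G(A[\xx])$ with $g(0)=1$ lies in $E(A[\xx])$. This property passes to filtered direct limits of rings. The next
three lemmas are known. In them $G$ is any Chevalley--Demazure group scheme of isotropic rank $\ge 2$.

\begin{lem}\label{lem:lgp}\cite[Lemma 2.1]{St-ded}
Let $A$ be a ring, and let $g\in G(A[\xx])$ satisfy $g(0)=1$. If the image of $g$ lies in $E(A_m[\xx])$ for every maximal
ideal $m$ of $A$, then $g\in E(A[\xx])$.
\end{lem}

\begin{lem}\label{lem:monic}\cite[Lemma 2.7]{St-serr}
Let $A$ be a ring, and let $f\in A[x]$ be monic. If the image of $g\in G(A[x])$ lies in $E(A[x]_f)$, then $g\in E(A[x])$.
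\end{lem}

\begin{lem}\label{lem:localize}{\rm (Cf.~\cite[Lemma 4.2]{Abe}.)}
If a domain $A$ satisfies~\eqref{eq:main}, then so does each of its localizations $S^{-1}A$.
\end{lem}
\begin{proof}
Embed $G$ into some $\GL_N$ as a closed subgroup. If $g\in G(S^{-1}A[\xx])$ and $g(0)=1$, then $g(s\xx)\in G(A[\xx])$ for a
suitable $s\in S$. So $g(s\xx)$ is elementary, and it remains to substitute $s^{-1}\xx$ for $\xx$.
\end{proof}

For a ring $R$, let $R(x)$ be the localization of $R[x]$ at the set of monic polynomials. We use Theorem~\ref{thm:loc}
twice, and the first application provides the hypotheses for the second.

\begin{lem}\label{lem:V(x)}
Let $V$ be a valuation ring. Then $V(x)$ has property {\rm (S)}, and $G(\Phi,V(x))=E(\Phi,V(x))$ for every root system
$\Phi$, including $A_1$.
\end{lem}
\begin{proof}
We may assume that $\Phi$ is irreducible. Let $m$ be the maximal ideal of $V$, and set $t=x^{-1}$ and $S=V[t]_{(m,t)}$. The
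polynomials in $t$ with invertible constant term are exactly the monic polynomials in $x$ up to units of $V$ and powers of
$t$. Hence $S_t=V(x)$.

The pair $(S,t)$ satisfies the assumptions of Theorem~\ref{thm:loc}. Indeed, $S$ is a local subring of $V[[t]]$ with
$S/tS=V$, so $\bigcap_n t^nS=0$, and (b) and (c) hold. Condition (a) holds because every point of the projective line over the
fraction field of $V$ has the form $(1:c)$ or $(c:1)$ with $c\in V$.

Since $S$ is local, $\Gamma(\Phi,S)=E(\Phi,S)=G(\Phi,S)$, and this group embeds into $G(\Phi,S_t)$. So Theorem~\ref{thm:loc}
shows that $\Gamma(\Phi,S_t)\to G(\Phi,S_t)$ is both surjective and injective.
\end{proof}

Let $\CC$ be the class consisting of the regular local rings of dimension $\le 2$ and the valuation rings of finite Krull
dimension. If $R\in\CC$ has maximal ideal $m$, then $\CC$ contains all prime localizations of $R$. It also contains
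$R[y]_{mR[y]}$, which is, respectively, a regular local ring of the same dimension or a valuation ring with the same value
group.

\begin{lem}\label{lem:one}
Let $G$ be simply connected of isotropic rank $\ge 2$, and let $R\in\CC$. Then $G(R[x])=E(R[x])$.
\end{lem}
\begin{proof}
We may assume that the root system of $G$ is irreducible. Let $g\in G(R[x])$. Since $G(R)=E(R)$, we may assume that
$g(0)=1$. By Lemma~\ref{lem:monic} it is enough to show that $g\in E(R(x))$. If $R$ is a valuation ring, in particular a field
or a discrete valuation ring, this follows from Lemma~\ref{lem:V(x)}.

Let $R$ be regular of dimension $2$, and let $u$ be a regular parameter of $R$. Then $V=R/uR$ is a discrete valuation ring,
and $R_u$ is a Dedekind domain. By the previous case and Lemma~\ref{lem:lgp}, we have $g\in E(R_u[x])$. Thus, setting
$A=R(x)$, we get
$$
g\in G(A)\cap E(A_u).
$$

We check that Theorem~\ref{thm:loc} applies to $(A,u)$. The ring $A$ is a Noetherian domain and $D=A/uA=V(x)$, so
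$\bigcap_n u^nA=0$. The ring $D$ is a principal ideal domain~\cite[Ch. IV, Corollary 1.3]{Lam}, hence $\SL_2(D)$ is
transitive on $\PP^1(\kappa)$. Therefore (a) and (b) follow from Lemma~\ref{lem:V(x)}. A divisor of a monic polynomial in
$V[x]$ has invertible leading coefficient, so $D^\times$ is generated by $V^\times$ and the monic polynomials. These lift to
units of $R$ and to monic polynomials over $R$, which gives (c).

We conclude that $g\in E(A)$.
\end{proof}

\begin{thm}\label{thm:base}
Let $G$ be simply connected of isotropic rank $\ge 2$, and let $R\in\CC$. Then $G(R[x_1,\ldots,x_n])=E(R[x_1,\ldots,x_n])$ for
every $n\ge 1$.
\end{thm}
\begin{proof}
We use induction on $n$ and, for fixed $n$, induction on $\dim R$. The case $n=1$ is Lemma~\ref{lem:one}. Let $n\ge 2$ and
$g\in G(R[\xx])$. By the case $n=1$ we may assume that $g(x_1,0,\ldots,0)=1$.

Let $m$ be the maximal ideal of $R$, let $M$ be a maximal ideal of $A=R(x_1)$, and put $q=M\cap R$. We claim that
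$g\in E(A_M[x_2,\ldots,x_n])$. If $q\neq m$, then $g\in E(R_q[\xx])$ by induction on the dimension, and
$R_q[x_1]\subseteq A_M$. If $q=m$, then $M\cap R[x_1]=mR[x_1]$, since every larger ideal contains a monic polynomial. In
this case $A_M\in\CC$, and the claim holds by induction on $n$.

By Lemma~\ref{lem:lgp} we get $g\in E(A[x_2,\ldots,x_n])$. Hence $g$ becomes elementary after inverting a monic polynomial in
$x_1$. Lemma~\ref{lem:monic} over the ring $R[x_2,\ldots,x_n]$ now gives $g\in E(R[\xx])$.
\end{proof}

\section{Extension to smooth algebras}\label{sec:smooth}

We need a patching lemma, which goes back to~\cite[Lemma 2.4]{Vo} and~\cite[Lemma 3.7]{Abe}.

\begin{lem}\label{lem:patch}\cite[Lemma 3.4 (i)]{St-poly}
Let $G$ have isotropic rank $\ge 2$. Let $B\subseteq C$ be domains, and let $0\neq h\in B$ satisfy $C=B+hC$. Then
$E(C_h)=E(C)E(B_h)$.
\end{lem}

The next statement is a form of Lindel's lemma~\cite{L}, cf.~\cite[\S~2.1]{Ces}. We include a proof, since we do not assume
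that the residue field extension is separable. The count of generators in it is classical, cf.~\cite{BM}.

\begin{lem}\label{lem:lindel}
Let $(R,m)$ be a local ring, and let $C$ be the localization of a smooth $R$-algebra at a prime lying over $m$. Assume that
$C/mC$ is not a field. Then there are a prime localization $B$ of a polynomial ring $R[y_1,\ldots,y_d]$, a faithfully flat
$R$-homomorphism $B\to C$, and a non-invertible $h\in B$ such that $B/hB\cong C/hC$.
\end{lem}
\begin{proof}
Let $d$ be the rank of $\Omega_{C/R}$, and let $k$ and $L$ be the residue fields of $R$ and $C$. Since $C/mC$ is not a field,
$\trdeg(L/k)<d$.

First we show that the extension $L/k$ is generated by $d$ elements. Choose $a_1,\ldots,a_r\in L$ whose differentials form a
basis of $\Omega_{L/k}$. Then $r\le d$, and $L$ is finite separable over $k(a_1,\ldots,a_r)$. If $r<d$, add a primitive
element. If $r=d$, the $a_i$ are algebraically dependent; say $a_d$ is algebraic over $k'=k(a_1,\ldots,a_{d-1})$. Let $L'$ be
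the separable closure of $k'$ in $L$. Then $L=L'(a_d)$, because $L$ is both separable and purely inseparable over $L'(a_d)$.
The primitive element theorem allows one inseparable generator, so $L$ is a simple extension of $k'$.

Lift $d$ generators of $L/k$ to $y_1,\ldots,y_d\in C$, numbered so that $dy_1,\ldots,dy_r$ map to a basis of $\Omega_{L/k}$.
Let $m_C$ be the maximal ideal of $C$. The exact sequence
$$
m_C/m_C^2\to\Omega_{C/R}\otimes_CL\to\Omega_{L/k}\to 0
$$
shows that after adding suitable elements of $m_C$ to $y_{r+1},\ldots,y_d$, the differentials $dy_1,\ldots,dy_d$ form a basis
of $\Omega_{C/R}$. Let $(B,m_B)$ be the localization of the polynomial ring $R[y_1,\ldots,y_d]$ at the preimage of $m_C$. Then
$B\to C$ is local and essentially \'etale, with trivial residue field extension.

By the local structure of \'etale algebras~\cite[Tag 00UE]{Stacks}, after a translation of the variable we can write
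$C=\bigl(B[z]/(f)\bigr)_{(m_B,z)}$, where $h=f(0)\in m_B$ and $f'(0)\in B^\times$. Then $f=h+zf_1(z)$ with $f_1$ invertible in
$C$. Hence $hC=zC$ and $C/hC=B/hB$.
\end{proof}

\begin{lem}\label{lem:smooth}
Let $G$ be simply connected of isotropic rank $\ge 2$, and let $R\in\CC$. Then every prime localization $C$ of a smooth
$R$-algebra satisfies~\eqref{eq:main}.
\end{lem}
\begin{proof}
The ring $C$ is a normal domain of finite Krull dimension, and we use induction on $\dim C$. After localizing $R$, we may
assume that $R\to C$ is a local homomorphism. Let $m$ be the maximal ideal of $R$.

Assume that $C/mC$ is a field. We show that $C\in\CC$, so that Theorem~\ref{thm:base} applies. If $R$ is regular, then $C$ is
regular and $\dim C=\dim R$. If $R$ is a valuation ring, then a choice of \'etale coordinates makes $C$ essentially \'etale over
the valuation ring $W=R[y_1,\ldots,y_d]_{mR[y_1,\ldots,y_d]}$. Being normal, $C$ contains the integral closure of $W$ in the
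fraction field of $C$. This closure is a Pr\"ufer domain with the same fraction field, so the local ring $C$ is a valuation ring.

Otherwise, take $B\subseteq C$ and $h$ as in Lemma~\ref{lem:lindel}. The ring $B$ satisfies~\eqref{eq:main} by
Theorem~\ref{thm:base} and Lemma~\ref{lem:localize}. If $h=0$, then $C=B$. Let $h\neq 0$, and let $g\in G(C[\xx])$ satisfy
$g(0)=1$. The local rings of $C_h$ have dimension $<\dim C$, so $g\in E(C_h[\xx])$ by induction and Lemma~\ref{lem:lgp}.
By Lemma~\ref{lem:patch} for $B[\xx]\subseteq C[\xx]$, we have $g=g_1g_2$ with $g_1\in E(C[\xx])$ and $g_2\in E(B_h[\xx])$.
Faithful flatness gives $B_h\cap C=B$, hence
$$
g_2\in G(B_h[\xx])\cap G(C[\xx])=G(B[\xx])=E(B[\xx]).
$$
Therefore $g\in E(C[\xx])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Passing to limits and using Lemma~\ref{lem:lgp}, we may assume that $R$ is local and that $A$ is a prime localization of a
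smooth $R$-algebra. In particular, $A$ is a normal domain.

Assume that $G$ is simply connected. If $R$ is regular, we are done by Lemma~\ref{lem:smooth}. Otherwise $R$ is a valuation
ring. It is the filtered union of its intersections $R_i$ with the finitely generated subfields of its fraction field, and each
$R_i$ is a valuation ring of finite dimension. A smooth $R$-algebra descends to a smooth algebra over some $R_i$. Hence $A$ is a
filtered direct limit of prime localizations of smooth $R_i$-algebras, and Lemma~\ref{lem:smooth} applies again.

For general $G$ we argue as in~\cite[\S~3]{St-ded}, avoiding the Noetherian assumption made there. Let $g\in G(A[\xx])$
satisfy $g(0)=1$. Since $A[\xx]^\times=A^\times$, the image of $g$ in the split torus $G/[G,G]$ is trivial. Let $Z$ be the
pullback of the simply connected cover $G^{\scl}\to[G,G]$ along $g$. It is a torsor over $A[\xx]$ under a finite product $\mu$ of
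group schemes of roots of unity, and it is trivial at $\xx=0$.

Let $K$ be the fraction field of $A$. By the Kummer sequence, evaluation at $\xx=0$ is an isomorphism
$H^1_{\fppf}(K[\xx],\mu)\to H^1_{\fppf}(K,\mu)$. So $Z$ has a section over $K[\xx]$. This section is defined over $A[\xx]$,
because $Z$ is finite over $A[\xx]$ and $A[\xx]$ is integrally closed. Thus $g$ lifts to some $\tilde g\in G^{\scl}(A[\xx])$. The
element $\tilde g(0)^{-1}\tilde g$ also lifts $g$, and it is elementary by the simply connected case. Hence $g\in E(A[\xx])$.
\end{proof}

\begin{thebibliography}{MMMM}

\bibitem[A]{Abe} E. Abe, \emph{Whitehead groups of Chevalley groups over polynomial rings}, Comm. Algebra \textbf{11} (1983),
1271--1307.

\bibitem[AM]{AM} E. Abe, J. Morita, \emph{Some Tits systems with affine Weyl groups in Chevalley groups over Dedekind domains},
J. Algebra \textbf{115} (1988), 450--465.

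\bibitem[AB]{AB} P. Abramenko, K. S. Brown, \emph{Buildings. Theory and applications}, Graduate Texts in Mathematics, vol. 248,
Springer, New York, 2008.

\bibitem[BM]{BM} M. F. Becker, S. MacLane, \emph{The minimum number of generators for inseparable algebraic extensions},
Bull. Amer. Math. Soc. \textbf{46} (1940), 182--186.

\bibitem[BT]{BT} F. Bruhat, J. Tits, \emph{Groupes r\'eductifs sur un corps local. I}, Publ. Math. IH\'ES \textbf{41} (1972),
5--251.

\bibitem[\v{C}]{Ces} K. \v{C}esnavi\v{c}ius, \emph{Problems about torsors over regular rings}, Acta Math. Vietnam. \textbf{47}
(2022), 39--107.

\bibitem[Co]{Cohn} P. M. Cohn, \emph{On the structure of the $GL_2$ of a ring}, Publ. Math. IH\'ES \textbf{30} (1966), 5--53.

\bibitem[GMV]{GMV} F. Grunewald, J. Mennicke, L. Vaserstein, \emph{On symplectic groups over polynomial rings}, Math. Z.
\textbf{206} (1991), 35--56.

\bibitem[GuL]{GuLi} N. Guo, F. Liu, \emph{The Bass--Quillen conjecture for torsors over valuation rings}, Int. Math. Res. Not.
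(2025), no. 11.

\bibitem[IM]{IM} N. Iwahori, H. Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic
Chevalley groups}, Publ. Math. IH\'ES \textbf{25} (1965), 5--48.

\bibitem[vdK]{vdK} W. van der Kallen, \emph{A group structure on certain orbit sets of unimodular rows}, J. Algebra \textbf{82}
(1983), 363--397.

\bibitem[Ko]{Kop} V. I. Kopeiko, \emph{The stabilization of symplectic groups over a polynomial ring}, Math. USSR Sb.
\textbf{34} (1978), 655--669.

\bibitem[Lam]{Lam} T. Y. Lam, \emph{Serre's problem on projective modules}, Springer Monographs in Mathematics, Springer, Berlin,
2006.

\bibitem[LS]{LS} Y. Lequain, A. Simis, \emph{Projective modules over $R[X_1,\ldots,X_n]$, $R$ a Pr\"ufer domain}, J. Pure Appl.
Algebra \textbf{18} (1980), 165--171.

\bibitem[Li]{L} H. Lindel, \emph{On the Bass--Quillen conjecture concerning projective modules over polynomial rings},
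Invent. Math. \textbf{65} (1981), 319--323.

\bibitem[LL]{LL} J. Liu, D. Li, \emph{The Hermite ring conjecture and special linear groups for valuation rings},
arXiv:1811.01230.

\bibitem[MM]{MM} T. Marquis, B. M\"uhlherr, \emph{Presentation and uniqueness of Kac--Moody groups over local rings},
arXiv:2510.11272.

\bibitem[Mur]{Mur} M. P. Murthy, \emph{Projective $A[X]$-modules}, J. London Math. Soc. \textbf{41} (1966), 453--456.

\bibitem[SP]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[St14]{St-poly} A. Stavrova, \emph{Homotopy invariance of non-stable $K_1$-functors}, J. K-Theory \textbf{13} (2014),
199--248.

\bibitem[St16]{St-serr} A. Stavrova, \emph{Non-stable $K_1$-functors of multiloop groups}, Canad. J. Math. \textbf{68} (2016),
150--178.

\bibitem[St20]{St-ded} A. Stavrova, \emph{Chevalley groups of polynomial rings over Dedekind domains}, J. Group Theory
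\textbf{23} (2020), 121--132; arXiv:1812.04326.

\bibitem[St22]{St-k1} A. Stavrova, \emph{$\mathbb{A}^1$-invariance of non-stable $K_1$-functors in the equicharacteristic case},
Indag. Math. \textbf{33} (2022), 322--333.

\bibitem[St24]{St-lau} A. Stavrova, \emph{Chevalley groups over Laurent polynomial rings}, arXiv:2411.17308.

\bibitem[St25]{St-bq} A. Stavrova, \emph{On the generalized Bass--Quillen conjecture in dimension 2}, arXiv:2512.18868.

\bibitem[Ste71]{Ste71} M. R. Stein, \emph{Generators, relations and coverings of Chevalley groups over commutative rings},
Amer. J. Math. \textbf{93} (1971), 965--1004.

\bibitem[Ste73]{Ste73} M. R. Stein, \emph{Surjective stability in dimension $0$ for $K_2$ and related functors}, Trans. Amer.
Math. Soc. \textbf{178} (1973), 165--191.

\bibitem[Stp]{Step} A. Stepanov, \emph{Elementary calculus in Chevalley groups over rings}, J. Prime Res. Math. \textbf{9}
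(2013), 79--95.

\bibitem[Su]{Sus} A. A. Suslin, \emph{On the structure of the special linear group over polynomial rings}, Math. USSR Izv.
\textbf{11} (1977), 221--238.

\bibitem[SuKo]{SuKo} A. A. Suslin, V. I. Kopeiko, \emph{Quadratic modules and the orthogonal group over polynomial rings},
J. Soviet Math. \textbf{20} (1982), 2665--2691.

\bibitem[Sw]{Swan} R. G. Swan, \emph{N\'eron--Popescu desingularization}, Algebra and Geometry (Taipei, 1995), Lect. Algebra
Geom., vol. 2, Int. Press, Cambridge, MA, 1998.

\bibitem[T]{Tits} J. Tits, \emph{Ensembles ordonn\'es, immeubles et sommes amalgam\'ees}, Bull. Soc. Math. Belg. S\'er. A
\textbf{38} (1986), 367--387.

\bibitem[V]{Vo} T. Vorst, \emph{The general linear group of polynomial rings over regular rings}, Comm. Algebra \textbf{9}
(1981), 499--509.

\end{thebibliography}

\end{document}
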